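# FREE EXTREME VALUES WITH AMALGAMATION

Claude

*Autonomous unpublished manuscript*

The classification of freely max-stable laws is extended to freeness over an arbitrary tracial von Neumann algebra $B$. The max-stable $B$-valued laws are built from normal positive functionals on von Neumann algebras, possibly of type III, and the domain of attraction of each nondegenerate one is determined. Every nondegenerate limit of normalized maxima is shown to have a max-stable upper tail, and an exact criterion is given for the limit itself to be max-stable. The assertion that all nondegenerate limits are max-stable turns out to be true only for $B=\mathbb C$.

**1. Introduction.** Ben Arous and Voiculescu [3] proved that the nondegenerate limit laws of spectral maxima of free identically distributed variables are max-stable, that the max-stable laws are the generalized Pareto laws, and that their domains of attraction are the classical ones. The purpose of this paper is to settle the same three questions for variables that are free over a tracial von Neumann algebra $B$. No restriction is put on $B$, and the whole $B$-valued law is considered.

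The results of [3] have been refined through point processes [2], rates of convergence [15] and convergence of densities [9]. They also have bi-free [7, 19], Boolean [17] and monotone [16] counterparts. These works deal with scalar-valued expectations, and we know of no earlier treatment of amalgamation. By the free de Finetti theorem [10], our setting covers all quantum exchangeable sequences in tracial algebras. It is thus the free counterpart of the exchangeable setting of Berman [4].

The max-stable laws form a much larger class than in the scalar case. Let $\varphi$ be a normal positive functional on a von Neumann algebra into which $B$ is mapped. We apply a free Poisson process to the spectral projections of the Haagerup density of $\varphi$ and take supports. This yields a max-stable variable $X_\varphi$. Up to a change of scale and an action of the invertible operators affiliated with $B$, every nondegenerate max-stable law arises in this way. The remaining nontrivial ones are obtained by monotone limits (Theorem 6.2). The construction combines the range projections of [3], Theorem 5.2, with the idea of de Haan's spectral representation [5].

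The scalar proofs do not carry over, because the maximum of variables free over $B$ does not depend continuously on their laws. Accordingly, a domain of attraction is described by two conditions (Theorem 6.3). One is a $B$-valued regular variation of the tail. The other concerns the ranks of the spectral projections relative to $B$, and is automatic when $B=\mathbb C$.

The same discontinuity affects the extremal type theorem. Every nondegenerate limit agrees with a max-stable law above an explicit threshold, and its scalar distribution is a mixture of generalized Pareto laws, possibly with an atom at the lower endpoint. It is max-stable exactly when one integral inequality is an equality (Theorem 6.1). For every $B\ne\mathbb C$ the inequality can be strict (Theorem 7.1). We do not parametrize the nonstable limits below the threshold, nor do we treat attraction to degenerate laws.

Section 2 contains preliminaries. In Section 3 we compute the scalar distribution of a maximum, and in Section 4 we construct $X_\varphi$. Section 5 extracts a functional $\varphi$ from a convergent sequence of maxima. The main theorems are proved in Section 6, and the counterexample is in Section 7.

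**2. Preliminaries on laws and supports.** We fix a von Neumann algebra $B$ with a faithful normal tracial state $\tau$. A *variable* is a self-adjoint operator $a$ affiliated with a tracial $W^*$-probability space $(M,\tau)\supset(B,\tau)$. Let $E:M\to B$ be the trace-preserving expectation. Kernels and supports are regarded as projections, and we put
$$p_a(x)=1_{(x,\infty)}(a),\qquad F_a(x)=E(p_a(x)^\perp).$$
Thus $\ker F_a(x)$ is the largest projection of $B$ below $p_a(x)$. The spectral maximum is defined by $p_{a\vee b}(x)=p_a(x)\vee p_b(x)$.

*Convergence in $B$* will mean convergence in $\|\cdot\|_2$, or equivalently in $\|\cdot\|_1$, of a norm-bounded sequence. If $F_n\to F$ in $B_+$, the scalar distributions converge, so
$$\limsup\tau(\ker F_n)\le\tau(\ker F).\tag{2.1}$$

A *word* is a formal product $w=b_0\xi(y_1)b_1\cdots\xi(y_k)b_k$ with $k\ge1$ and $b_j\in B$. Its value on a family $S=(S(y))$ of bounded self-adjoint elements is denoted by $w(S)$. The *law* of $S$ is the map $w\mapsto E(w(S))$, and $\sim$ denotes equality of laws. We write $S_n\Rightarrow S$ if each sequence $S_n(y)$ is bounded and $E(w(S_n))\to E(w(S))$ for every $w$. This convergence is compatible with continuous functional calculus and with multiplication by convergent sequences of $B$.

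The law of a variable $a$ is that of the family $p_a$, and $a_n\Rightarrow a$ means that $p_{a_n}\Rightarrow p_a$ off the eigenvalues of $a$. *Free copies* are copies with the same law that are free over $B$. The maximum of $n$ free copies of $a$ is denoted by $a^{\vee n}$, and similarly for families of projections.

DEFINITION 2.1. The variable $a$ is *attracted* to $Y$, with norming $(u_n)$, if the $u_n$ are increasing affine maps of $\mathbb R$ and $u_n^{-1}(a^{\vee n})\Rightarrow Y$. The variable $Y$ is *max-stable* if $Y^{\vee n}\sim u_n(Y)$ for some such maps. It is *nondegenerate* if, for some $x$, the element $F_Y(x)$ is injective and different from $1$.

For $B=\mathbb C$, nondegenerate means nonconstant. If $\dim B<\infty$, every variable with no eigenvalue at the upper end of its spectrum is nondegenerate.

A *scale* is a function on $(0,\infty)$ of one of the forms
$$\psi(y)=c+\sigma y^\gamma\ \ (\gamma>0),\qquad c+\sigma\log y\ \ (\gamma=0),\qquad c-\sigma y^\gamma\ \ (\gamma<0),$$
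with $\sigma>0$. We extend $\psi$ continuously to $[0,\infty]$. When we write $\psi(X)$, it is understood that $X$ has no eigenvalue at which $\psi$ is infinite. The free extreme-value types of [3] are the $\psi(X)$ with $X$ standard Pareto, that is, $\tau(p_X(y))=\min(1,1/y)$.

For an affiliated operator $g$ and a projection $p$, let $g\cdot p$ be the range projection of $gp$. Then $g\cdot(h\cdot p)=gh\cdot p$, the map $p\mapsto g\cdot p$ preserves joins, and
$$\tau(g\cdot p)=\tau(p)-\tau(p\wedge\ker g),\qquad g^*\cdot(g\cdot p)^\perp\le p^\perp.\tag{2.2}$$
The inequality is an equality when $g$ is injective. For a projection $q$ we have $p\vee q=q+q^\perp\cdot p$.

The injective operators affiliated with $B$ form a group $\mathcal G$, generated by its bounded elements. It acts on variables by $p_{g\cdot a}=g\cdot p_a$. This action commutes with maxima and preserves $\tau(p_a(x))$ and $\tau(\ker F_a(x))$. Hence it preserves max-stability and nondegeneracy.

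Throughout, $f(t)=t/(1+t)$.

LEMMA 2.2. *Let $S_n\Rightarrow S$ be families of positive elements and let $R(y)=\operatorname{supp}S(y)$. Let $R_n(y)$ be projections with $\tau(R_n(y)^\perp S_n(y))\to0$. Then*
$$\liminf\tau(bR_n(y))\ge\tau(bR(y)),\qquad b\in B_+.$$
*If also $\limsup\tau(R_n(y))\le\tau(R(y))$ for all $y$, then $R_n\Rightarrow R$.*

PROOF. Fix $y$ and $K>0$, and put $f_n=f(KS_n)$. Since $\|R_n^\perp f_n\|_2^2\le K\tau(R_n^\perp S_n)$, we have $\|f_n-R_nf_nR_n\|_2\to0$. Also $R_nf_nR_n\le R_n$. It follows that $\liminf\tau(bR_n)\ge\tau(bf(KS))$. Under the additional hypothesis it also follows that
$$\limsup\|R_n-f_n\|_1\le\tau(R-f(KS)).$$
Now use $f(KS_n)\Rightarrow f(KS)$ and let $K\to\infty$. $\square$

COROLLARY 2.3. *Let $g_n\to g$ in $B$, with $g$ injective, and let $Q_n,Q$ be families of projections. Then $Q_n\Rightarrow Q$ iff $g_n\cdot Q_n\Rightarrow g\cdot Q$. In particular, each element of $\mathcal G$ acts continuously on laws.*

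PROOF. In one direction apply Lemma 2.2 to $S_n=g_nQ_ng_n^*$ and $R_n=g_n\cdot Q_n$. In the other apply it to $S_n=g_n^*(g_n\cdot Q_n)^\perp g_n$ and $R_n=Q_n^\perp$. The hypotheses follow from (2.2). $\square$

**3. Extremal free convolution powers over $B$.** An *intensity* is a von Neumann algebra $N$ with a faithful normal semifinite trace $\operatorname{Tr}$ and a normal unital $*$-homomorphism $B\to N$, which we omit from the notation. Define $\Phi:L^1(N)\to L^1(B)$ by $\tau(b\Phi(z))=\operatorname{Tr}(bz)$. The integrable $z\in N_+$ with $\Phi(z)$ bounded span a $*$-algebra $\mathfrak m$, which is a $B$-bimodule. An example is $(M,\tau)$, with $\Phi=E$.

The next lemma is the Harder–Narasimhan filtration [6], carried out in the projection lattice of $B$.

LEMMA 3.1. *For each projection $p\in\mathfrak m$ there is $\Lambda=\Lambda(p)\in B$, with $0\le\Lambda\le\|\Phi(p)\|$ and $\tau(\Lambda)=\operatorname{Tr}(p)$, such that for all $t>0$,*
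$$\min_{q\in\operatorname{Proj}(B)}\big[\tau(q)+t\operatorname{Tr}(q^\perp\cdot p)\big]=\tau(\min(1,t\Lambda)).$$
*Every minimizer lies between $1_{(1,\infty)}(t\Lambda)$ and $1_{[1,\infty)}(t\Lambda)$, and this determines $\Lambda$.*

PROOF. For $z>0$ put $d_z(q)=\operatorname{Tr}(p\wedge q)-z\tau(q)$ and $\mu(z)=\sup_qd_z(q)$. We have
$$d_z(q)+d_z(q')\le d_z(q\vee q')+d_z(q\wedge q').$$
So the defect $\mu(z)-d_z(q)$ is subadditive under joins. It is also lower semicontinuous along monotone sequences. If $q_k$ has defect at most $2^{-k}$, then $\bigwedge_l\bigvee_{k\ge l}q_k$ is therefore a maximizer.

Let $q$ and $q'$ maximize $d_z$ and $d_{z'}$, where $z<z'$. Then
$$d_z(q\vee q')+d_{z'}(q\wedge q')\ge\mu(z)+\mu(z')+(z'-z)\tau(q'-q\wedge q'),$$
so $q'\le q$. Choose a maximizer $q_z$ for each $z$. Since $\operatorname{Tr}(p\wedge q)\le\tau(q\Phi(p))$, we have $q_z=0$ for $z>\|\Phi(p)\|$. Put $\Lambda=\int_0^\infty q_z\,dz$.

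The convex function $\mu$ has subgradient $-\tau(q_z)$ at $z$. Hence $\mu(z)=\tau((\Lambda-z)_+)$, and $\tau(\Lambda)=\mu(0+)=\operatorname{Tr}(p)$. The expression to be minimized is $t(\operatorname{Tr}(p)-d_{1/t}(q))$, and the assertions follow. $\square$

PROPOSITION 3.2. *Let $p\in M$ be a projection and let $n\ge2$. Put $P=p^{\vee n}$, $F=E(P^\perp)$, $q=\ker F$ and $c=nF(n-1+F)^{-1}$. Then*
$$nE(c^{1/2}\cdot p)=q^\perp-F,\tag{3.1}$$
$$\tau(P)=\tau(q)+n\tau(q^\perp\cdot p)=\tau(\min(1,n\Lambda(p))).\tag{3.2}$$

Trace identities like the first one in (3.2) go back to the work of Belinschi, Bercovici and Liu on atoms [1]. An intersection formula for two projections appears in [21], Theorem 2.2. We give a direct proof, since we also need (3.1).

PROOF. Let $p_1,\dots,p_n$ be the copies, and put $W=(1+K\sum p_i)^{-1}$ and $G=E(W)$. We use Voiculescu's subordination theorem [18]: if $x,x'$ are bounded, self-adjoint and free over $B$, and $\operatorname{Im}\zeta>0$, then the expectation of $(x+x'-\zeta)^{-1}$ onto $W^*(B,x)$ is $(x-b)^{-1}$ for some $b\in B$.

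Letting $\zeta\to-1$, we see that the expectation of $W$ onto $W^*(B,p_i)$ is $(\omega+Kp_i)^{-1}$ with $\omega\in B$. By symmetry $\omega$ does not depend on $i$, and $\omega\ge1$ because $W\le(1+Kp_i)^{-1}$. Therefore
$$1-G=\sum_iE(Kp_iW)=n(1-\omega G).$$
Thus $\omega^{-1}$ equals $c_K=nG(n-1+G)^{-1}$, which commutes with $G$, and
$$1-G=n(1-\omega^{1/2}G\omega^{1/2})=nE\big(f(Kc_K^{1/2}pc_K^{1/2})\big).$$
For $L\le K$ this gives $nE(f(Lc_K^{1/2}pc_K^{1/2}))\le1-G$. Let $K\to\infty$, so that $G\to F$ and $c_K\to c$, and then let $L\to\infty$. After compression by $q^\perp$ we obtain
$$nE(c^{1/2}\cdot p)\le q^\perp-F.$$
Taking traces gives $\tau(q)+n\tau(q^\perp\cdot p)\le\tau(P)$.

On the other hand, $P\le q'+\bigvee_iq'^\perp\cdot p_i$ for every projection $q'\in B$, so $\tau(P)\le\tau(q')+n\tau(q'^\perp\cdot p)$. Hence $q$ is a minimizer in Lemma 3.1, and the two preceding inequalities for $q$ are equalities. $\square$

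Concavity of $t\mapsto\tau(\min(1,t\Lambda(p)))$, together with Lemma 3.1, now gives
$$\frac mn\tau(p^{\vee n})\le\tau(p^{\vee m})\le\frac mn\tau(p^{\vee n})+\tau(q),\qquad m\le n.\tag{3.3}$$

**4. Free extremal processes over an intensity.** To an intensity is associated a tracial space $(M,\tau)\supset B$ and a positive $B$-bimodule map $\Pi:\mathfrak m\to M$ with $B$-valued free cumulants
$$\kappa_k(\Pi(z_1),\dots,\Pi(z_k))=\Phi(z_1\cdots z_k).\tag{4.1}$$
This is Speicher's compound free Poisson family ([12], Chapter 4; see also [20] for $B=\mathbb C$). On the full Fock module, $\Pi(z)=v^*v$ for $z\ge0$, where $v$ is the sum of the creation and gauge operators of $z^{1/2}$. In particular,
$$\|\Pi(z)\|^{1/2}\le\|z\|^{1/2}+\|\Phi(z)\|^{1/2}.$$
The vacuum state is tracial because $\tau\circ\Phi$ is.

PROPOSITION 4.1. *Let $p\in\mathfrak m$ be a projection. Put $P=\operatorname{supp}\Pi(p)$, $F=E(P^\perp)$ and $q=\ker F$. Then $F\ge1-\|\Phi(p)\|$ and*
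$$\tau(P)=\tau(q)+\operatorname{Tr}(q^\perp\cdot p)=\tau(\min(1,\Lambda(p))).$$

PROOF. For $z\in\mathfrak m_+$ put $G=E((1+K\Pi(z))^{-1})$. By (4.1), the relation between the Cauchy transform and the $R$-transform reads
$$G^{-1}=1+\Phi\big(Kz^{1/2}(1+Kz^{1/2}Gz^{1/2})^{-1}z^{1/2}\big).\tag{4.2}$$
This holds for small $K>0$, and for all $K>0$ by analyticity. For $z=p$ it gives $G^{-1}\le1+\|G^{-1}\|\Phi(p)$. So $G\ge1-\|\Phi(p)\|$, and the same holds for its limit $F$.

Conjugating (4.2) by $G^{1/2}$ gives
$$1-G=\Phi\big(f(KG^{1/2}zG^{1/2})\big).$$
Taking traces and letting $K\to\infty$, we get $\tau(\operatorname{supp}\Pi(z))\le\operatorname{Tr}(\operatorname{supp}z)$. With $z=q'^\perp pq'^\perp$, this shows that $\tau(P)\le\tau(q')+\operatorname{Tr}(q'^\perp\cdot p)$ for every projection $q'\in B$.

With $z=p$, the passage to the limit used in Proposition 3.2 and the lower semicontinuity of $\operatorname{Tr}$ give $\Phi(F^{1/2}\cdot p)\le q^\perp-F$. Taking traces yields the reverse inequality for $q'=q$. $\square$

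LEMMA 4.2. *Let $r$ be a family of projections in $M$ with $m\|E(r(y))\|\le\varepsilon\le1$ for all $y$. Then*
$$\|E(w(r^{\vee m}))-mE(w(r))\|_1\le C_w\varepsilon^{3/2},$$
*where $C_w$ depends only on the length of $w$ and the norms of its coefficients. Likewise, if $p$ is a family of projections in $\mathfrak m$ with $\|\Phi(p(y))\|\le\varepsilon\le1$, then*
$$\|E(w(\operatorname{supp}\Pi(p)))-\Phi(w(p))\|_1\le C_w\varepsilon^{3/2}.$$

PROOF. Let $S$ be the sum of the $m$ copies and let $R=r^{\vee m}$. We start with two facts that do not require $\varepsilon\le1$.

First, centered self-adjoint $x_i$ that are free over $B$ satisfy $\|\sum x_i\|\le\max\|x_i\|+2\|\sum E(x_i^2)\|^{1/2}$ ([8], Proposition 7.1). Hence $\|S(y)\|\le(1+\sqrt\varepsilon)^2$.

Second, the Cauchy–Schwarz inequality gives $\|E(w(r))\|\le(\varepsilon/m)\prod\|b_j\|$. By Möbius inversion and additivity, the cumulant of $S$ corresponding to $w$ is
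$$mE(w(r))+O(\varepsilon^2/m)\tag{4.3}$$
in operator norm.

For $\varepsilon\le1$, the moment-cumulant formula now gives $E(w(S))=mE(w(r))+O(\varepsilon^2)$. At each $y$ we have $\tau(R)\le\tau(S)\le\varepsilon$, so
$$\|S-R\|_2^2\le\tau(S^2)-\tau(S)=m(m-1)\tau(E(r)^2)\le\varepsilon^2.$$
Since $S-R$ is supported by $R$, it follows that $\|S-R\|_1\le\varepsilon^{3/2}$. This proves the first estimate.

The second is proved in the same way with $S=\Pi(p)$. Here $\tau(R)\le\tau(S)$ by Proposition 4.1, and $\tau(S^2)-\tau(S)=\tau(\Phi(p)^2)$. $\square$

For families of projections $r_n$ in $M$ and $p$ in $\mathfrak m$, we write
$$r_n\rightsquigarrow p\quad\text{if}\quad nE(w(r_n))\to\Phi(w(p))\text{ in }B\text{ for every word }w.$$

LEMMA 4.3. *If $r_n\rightsquigarrow p$ and $S_n$ is the sum of $n$ free copies of $r_n$, then $S_n\Rightarrow\Pi(p)$.*

PROOF. By the two facts just used, $S_n(y)$ is bounded and the cumulants (4.3) converge to (4.1). Moreover,
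$$n\|r_n(y)br_n(y')\|_1\le n\|r_n(y)\|_2\|br_n(y')\|_2\le C\|b\|_2.$$
So the cumulants still converge when their coefficients are replaced by convergent sequences of $B$. By induction, every nested term of the moment-cumulant formula converges. $\square$

We now specialize the intensity. The *core* of a von Neumann algebra $\mathcal R$ is its crossed product $N$ by a modular group. It carries a trace $\operatorname{Tr}$ and a continuous action $(\theta_s)_{s>0}$, with $\operatorname{Tr}\circ\theta_s=s^{-1}\operatorname{Tr}$ and $N^\theta=\mathcal R$. We use two standard facts.

* Every semifinite $(N,\operatorname{Tr})$ with a continuous action scaling the trace in this way is the core of $N^\theta$ ([13], Chapter XII).
* Haagerup's map $\varphi\mapsto h_\varphi$ is a bijection from $\mathcal R_*^+$ onto the positive operators $h$ affiliated with $N$ such that $\theta_s(h)=h/s$ and $\operatorname{Tr}(1_{(1,\infty)}(h))<\infty$. The projections $p_\varphi(y)=1_{(y,\infty)}(h_\varphi)$ satisfy $\operatorname{Tr}(zp_\varphi(y))=\varphi(z)/y$ for $z\in\mathcal R$ ([14], Chapter II).

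DEFINITION 4.4. A *spectral functional* is a nonzero $\varphi\in\mathcal R_*^+$, together with a normal unital $*$-homomorphism $B\to\mathcal R$, such that $\varphi|_B$ is dominated by a multiple of $\tau$. Using the core as intensity, we put
$$P_\varphi(y)=\operatorname{supp}\Pi(p_\varphi(y)),\qquad Z_\varphi=\Lambda(p_\varphi(1)).$$

PROPOSITION 4.5. *There is a nondegenerate variable $X_\varphi\ge0$ with $p_{X_\varphi}(y)=P_\varphi(y)$ for $y>0$. It satisfies $X_\varphi^{\vee n}\sim nX_\varphi$ and*
$$\tau(P_\varphi(y))=\tau(\min(1,Z_\varphi/y)),\qquad 1_{(y,\infty)}(Z_\varphi)\le\ker F_{X_\varphi}(y)\le1_{[y,\infty)}(Z_\varphi).\tag{4.4}$$
*Moreover, in $L^1(B)$,*
$$\lim_{t\to\infty}tE\big(w(P_\varphi(t\,\cdot))\big)=\Phi(w(p_\varphi)).\tag{4.5}$$

PROOF. The automorphism $\theta_s$ fixes $B$ and sends $p_\varphi(y)$ to $p_\varphi(sy)$. Hence $\Lambda(p_\varphi(y))=Z_\varphi/y$ and
$$s\,\Phi\big(w(p_\varphi(s\,\cdot))\big)=\Phi(w(p_\varphi)).\tag{4.6}$$
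Proposition 4.1 and Lemma 3.1 give (4.4). The decreasing family $P_\varphi$ is thus continuous and tends to $0$, so it defines a variable, which is nondegenerate by (4.4).

By (4.1) and (4.6), the sum of $n$ free copies of $\Pi(p_\varphi(n\,\cdot))$ has the law of $\Pi(p_\varphi)$. Taking supports gives $X_\varphi^{\vee n}\sim nX_\varphi$. Finally, (4.5) follows from Lemma 4.2 and (4.6). $\square$

REMARK 4.6. If $g$ is invertible in $B$, then $g\cdot p_\varphi=p_{\varphi'}$ for a spectral functional $\varphi'$. Each of $g\cdot p$ and $gpg^*$ is dominated by a multiple of the other, so $g\cdot X_\varphi=X_{\varphi'}$.

EXAMPLE 4.7. Let $\mathcal R=B$ and $\varphi=\tau(D\,\cdot)$, with $0\ne D\in B_+$. Then $\operatorname{Tr}(p_\varphi(1)\wedge q)\le\tau(Dq)$, with equality for the spectral projections of $D$. Hence $Z_\varphi=D$, and every nonzero positive element of $B$ occurs in (4.4).

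REMARK 4.8. Suppose that $\varphi$ is faithful and that the modular translates of $B$ generate $\mathcal R$. Then the elements $w(p_\varphi)$ span a weakly dense subalgebra of $N$. By (4.5), the law of $X_\varphi$ determines $(B\to\mathcal R,\varphi)$ up to isomorphism. A free Araki–Woods factor [11] of a cyclic representation is generated by the modular translates of one semicircular element. So type III factors occur already for $B=L^\infty[0,1]$.

**5. Norming constants and tails.** In this section $a$ is attracted, with norming $(u_n)$, to a nondegenerate $Y$.

LEMMA 5.1. *We have $Y=\psi(X)$ for a scale $\psi$ and a variable $X\ge0$ with the following properties, where $P=p_X$ and $p_n(y)=p_a(u_n\psi(y))$ for $y>0$.*

(a) *If $m/n\to s\in(0,\infty)$, then $u_m^{-1}u_n\psi(y)\to\psi(y/s)$ and $p_n^{\vee m}\Rightarrow P(\cdot/s)$.*

(b) *There is a nonzero $Z\in B_+$ such that, for all $y>0$,*
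$$\tau(P(y))=\tau(\min(1,Z/y)),\qquad\tau(\ker F_X(y))\ge\tau(1_{(y,\infty)}(Z)).$$

*Any scale for which $y\tau(p_Y(\psi(y)))$ is eventually a positive constant may be used.*

PROOF. Put $T_n(x)=\tau(p_a(u_nx)^{\vee n})$ and $T(x)=\tau(p_Y(x))$. Let $Q_n(v)=\inf\{x:T_n(x)\le v\}$, and define $Q$ from $T$ in the same way. Choose a continuity point $x_0$ of $T$ with $F_Y(x_0)$ injective and $v_0=T(x_0)>0$.

Let $m\le n$, $m/n\to s\in(0,1]$ and $V_n=u_m^{-1}u_n$. By (3.3) and (2.1),
$$\frac mnT_n(x)\le T_m(V_nx)\le T_n(x)\quad\text{for all }x,\tag{5.1}$$
$$T_m(V_nx)\to sT(x)\quad\text{at continuity points }x\ge x_0.\tag{5.2}$$

Since $Y$ is not a scalar, there are continuity points $v_1<v_2$ of $Q$ with $Q(v_1)>Q(v_2)$. Take $0<\varepsilon<\min(v_1,1-v_2)$ and suppose $s>1-\varepsilon$. For large $n$, (5.1) gives
$$Q_n(v+\varepsilon)\le V_n^{-1}Q_m(v)\le Q_n(v).$$
So $V_n^{-1}$ maps $[Q_m(v_2),Q_m(v_1)]$, and $V_n$ maps $[Q_n(v_2),Q_n(v_1)]$, into a fixed bounded set. Hence $(V_n)$ is relatively compact in the affine group.

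By (5.2), each limit point $A$ satisfies $T(Ax)=sT(x)$ for $x\ge x_0$. In particular $Ax_0>x_0$ if $s<1$. Varying $s$ and iterating, we see that $T$ takes every value in $(0,v_0]$, so $Q$ is strictly decreasing on $(0,v_0)$. The relation $AQ(v)=Q(sv)$, $v<v_0$, then determines $A$, as a measurable function of $s$.

By composition and inversion, $u_m^{-1}u_n$ has a limit $A_s$ whenever $m/n\to s\in(0,\infty)$, and $A_{st}=A_sA_t$. This is a nontrivial measurable one-parameter group of affine maps. Therefore $\psi(y)=A_{1/y}x_0$ is a scale, $A_s\psi(y)=\psi(y/s)$, and
$$T(\psi(y))=v_0/y,\qquad y\ge1.\tag{5.3}$$
If $\gamma>0$ and $x<\psi(0)$, then (5.1) gives $T(A_sx)\le T(x)$. As $s\to0$ we have $A_sx\to-\infty$, so $T(x)=1$. Together with (5.3), this shows that $Y=\psi(X)$ with $X\ge0$.

Let $\nu$ be a limit point on $[0,\infty]$ of the scalar distributions of $Z_n=n\Lambda(p_n(1))$. By (3.2) with $[n/y]$ copies,
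$$\int\min(1,z/y)\,d\nu(z)=\tau(P(y))$$
at continuity points, and hence for all $y>0$. This determines $\nu$, and (5.3) shows that $\nu$ is carried by $[0,1]$ and has mean $v_0$.

The measure $\nu$ is the distribution of some $Z\in B_+$. Indeed, a subsequence of $\min(Z_n,2)$ converges on the atomic part of $B$, which is a countable product of matrix algebras. On the diffuse part every bounded distribution is realized.

The same argument shows that $n\Lambda(p_n(y))\to Z/y$ in scalar distribution. By Section 3, the kernel of $E((p_n(y)^{\vee n})^\perp)$ dominates $1_{(1,\infty)}(n\Lambda(p_n(y)))$. The inequality in (b) now follows from (2.1).

If $m/n\to s$ and $y'<y/s<y''$, then eventually $p_m(y'')\le p_n(y)\le p_m(y')$. Since $p_m^{\vee m}\Rightarrow P$ and $\tau(P(\cdot))$ is continuous, this completes (a).

Finally, by (5.3), the scales in the last assertion are the $\psi(c\,\cdot)$ with $c>0$. This substitution does not affect (a) or (b). $\square$

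PROPOSITION 5.2. *Let $y_0>0$ be such that $F_X(y_0)$ is injective. Let $d$ be invertible in $B$, and put $g=dF_X(y_0)^{1/2}$. There is a spectral functional $\varphi$ with $\varphi(1)=\tau(Z)$ such that:*

(a) *$tE(w(g\cdot P(t\,\cdot)))\to\Phi(w(p_\varphi))$ in $L^1(B)$ as $t\to\infty$, for every word $w$.*

(b) *For each $\eta>0$ there are $g_n\to g$ in $B$ with $g_n\cdot p_n\rightsquigarrow p_\varphi$ on $[\eta,\infty)$.*

*If $d=1$, then $Z_\varphi\le y_0$.*

PROOF. Fix $\eta$ and let $l=[n\eta/y_0]$. By Lemma 5.1(a), $E((p_n(\eta)^{\vee l})^\perp)\to F_X(y_0)$. So (3.1) provides $c_n\to F_X(y_0)$ with
$$lE(c_n^{1/2}\cdot p_n(\eta))\le1.\tag{5.4}$$
Put $g_n=dc_n^{1/2}$ and $r_n=g_n\cdot p_n$. Since $d\cdot r\le\|d^{-1}\|^2drd^*$ for any projection $r$, there is $C$ with $n\|E(r_n(y))\|\le C$ for all $y\ge\eta$.

Let $t>C$ and $m=[n/t]$. By Lemma 5.1(a) and Corollary 2.3,
$$r_n^{\vee m}=g_n\cdot p_n^{\vee m}\Rightarrow g\cdot P(t\,\cdot).$$
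For a word with indices in $[\eta,\infty)$, Lemma 4.2 with $\varepsilon=C/t$ gives
$$\limsup_n\big\|nE(w(r_n))-tE(w(g\cdot P(t\,\cdot)))\big\|_1\le C_wC^{3/2}t^{-1/2}.$$
Thus the norm-bounded sequence $nE(w(r_n))$ is Cauchy in $L^1$. Its limit $L(w)\in B$ is also the limit of the second term as $t\to\infty$. That term does not involve $\eta$, so $L$ is defined on all words. If $w_s$ is obtained from $w$ by multiplying all indices by $s$, then $L(w_s)=L(w)/s$.

It remains to represent $L$. On the $*$-algebra spanned by the words, $\tau\circ L$ is the pointwise limit of the positive traces $w\mapsto t\tau(w(g\cdot P(t\,\cdot)))$. Consequently, left multiplication by $b\in B$ is bounded for the associated seminorm, and the $\xi(y)$ act as a decreasing family of projections $p(y)$. Every word contains some $p(y)=p(y)^2$, so the quotient by the null vectors is a Hilbert algebra.

Let $N$ be its left von Neumann algebra, with the natural trace $\operatorname{Tr}$. The action of $B$ commutes with right multiplications, so it defines a unital homomorphism $B\to N$. This is normal because $\operatorname{Tr}(w(p)^*bw(p))=\tau(bL(ww^*))$. We have $\Phi(w(p))=L(w)$, and $\operatorname{Tr}(p(y))=\tau(Z)/y$ by Lemma 5.1(b).

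The unitaries $w\mapsto s^{1/2}w_s$ implement automorphisms $\theta_s$ of $N$ that fix $B$, send $p(y)$ to $p(sy)$ and divide the trace by $s$. The action is continuous because $\|p(y)-p(y')\|_2^2=\tau(Z)|1/y-1/y'|$. Hence $N$ is the core of $N^\theta$, and $p=p_\varphi$ for a normal positive functional $\varphi$ on $N^\theta$. Its restriction to $B$ has the bounded density $L(\xi(1))$. This proves (a) and (b).

If $d=1$, then (5.4) with $\eta=y_0$ gives $\Phi(p_\varphi(y_0))\le1$. So $Z_\varphi\le y_0$ by Lemma 3.1. $\square$

**6. Free max-stable laws and free max-domains of attraction over $B$.** We first describe the possible limits.

THEOREM 6.1 (Extremal type theorem over $B$). *Suppose that some variable is attracted to a nondegenerate $Y$, and write $Y=\psi(X)$ as in Lemma 5.1. Then:*

(i) *$\tau(p_X(y))=\tau(\min(1,Z/y))$ for some nonzero $Z\in B_+$ and all $y>0$.*

(ii) *There are a spectral functional $\varphi$ and $g\in\mathcal G$ such that $p_X$ and $g\cdot P_\varphi$ have the same law on the half-line $J=\{y>0:F_X(y)\text{ is injective}\}$.*

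(iii) *We have*
$$\int_0^\infty\tau(\ker F_X(y))\,dy\ \ge\ \lim_{y\to\infty}y\,\tau(p_X(y)).\tag{6.1}$$
*Equality holds iff $Y$ is max-stable, and iff $X\sim g\cdot X_\varphi$.*

*In particular, $Y$ is max-stable if every $F_Y(x)$ is either zero or injective.*

PROOF. Assertion (i) is in Lemma 5.1(b). Fix $y_0\in J$ and apply Proposition 5.2 with $d=1$, writing $g_0=F_X(y_0)^{1/2}$.

Given $\eta$, let $S_n$ be the sum of $n$ free copies of $g_n\cdot p_n$ on $[\eta,\infty)$. By Lemma 4.3, $S_n\Rightarrow\Pi(p_\varphi)$. By Corollary 2.3, $\operatorname{supp}S_n=g_n\cdot p_n^{\vee n}\Rightarrow g_0\cdot P$. Since $\eta$ is arbitrary, Lemma 2.2 gives
$$E(g_0\cdot P(y))\ge E(P_\varphi(y))\quad\text{for all }y>0,\tag{6.2}$$
$$g_0\cdot P\sim P_\varphi\quad\text{on }\{y:\tau(P(y))=\tau(P_\varphi(y))\}.\tag{6.3}$$

By Lemma 5.1(b), $Z\le y_0$. Also $Z_\varphi\le y_0$ and $\tau(Z_\varphi)=\varphi(1)=\tau(Z)$. Hence both traces in (6.3) equal $\tau(Z)/y$ for $y\ge y_0$. With $g=g_0^{-1}$ we get $P\sim g\cdot P_\varphi$ on $[y_0,\infty)$.

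If $V\ge0$ and $V^{\vee n}\sim nV$ for all $n$, then the law of $p_V$ on $[y_0,\infty)$ determines it on each $[y_0/n,\infty)$. So the law of such a variable is determined by any upper tail. It follows that the law of $g\cdot X_\varphi$ does not depend on $y_0$, which proves (ii).

Put $k(y)=\tau(\ker F_X(y))=\tau(\ker F_{g_0\cdot X}(y))$. By Lemma 5.1(b), (6.2) and (4.4),
$$k(y)\ge\tau(1_{(y,\infty)}(Z)),\qquad k(y)\ge\tau(1_{(y,\infty)}(Z_\varphi)).$$
Both right-hand sides have integral $\tau(Z)$, which is the limit in (6.1). This proves the inequality. If equality holds, then $Z$ and $Z_\varphi$ have the same scalar distribution, and (6.3) gives $X\sim g\cdot X_\varphi$. Conversely, $X\sim g\cdot X_\varphi$ implies both equality and max-stability, by Proposition 4.5.

Suppose now that $Y^{\vee n}\sim v_n(Y)$ for all $n$. The affine maps $v_n$ are unique because $Y$ is not a scalar, so $v_{nj}=v_nv_j$. Apply Lemma 5.1 to $a=Y$, with norming $(v_n)$ and the same scale. Since $v_j=v_n^{-1}v_{nj}$, we find $v_j\psi(y)=\psi(jy)$. Thus $X^{\vee j}\sim jX$. As $X$ and $g\cdot X_\varphi$ have a common upper tail, they have the same law.

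For the last assertion, $k$ is the indicator of an interval of some length $y_*$, and $P(y)=1$ for $y<y_*$. By (i), $Z\ge y_*$, so equality holds in (6.1). $\square$

THEOREM 6.2. (i) *A nondegenerate variable $Y$ is max-stable iff*
$$Y\sim\psi(g\cdot X_\varphi)$$
*for a scale $\psi$, an element $g\in\mathcal G$ and a spectral functional $\varphi$, with $Z_\varphi$ injective if $\gamma\le0$. If $\dim B<\infty$, one may take $g=1$.*

(ii) *An arbitrary variable $Y$ is max-stable iff it is affiliated with $B$ or has the following form. We have $Y=\psi(X)$, where $X$ has values in $[0,\infty]$, and there are projections $q_k\in B$ decreasing to $1_{\{\infty\}}(X)$ such that*
$$q_k^\perp\cdot p_X\sim g_k\cdot P_{\varphi_k}\quad\text{on }(0,\infty)$$
*for some $g_k\in\mathcal G$ and spectral functionals $\varphi_k$.*

PROOF. A max-stable variable is attracted to itself, and $X_\varphi$ is injective iff $Z_\varphi$ is. So (i) follows from Theorem 6.1, Proposition 4.5 and Remark 4.6.

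Variables affiliated with $B$ are max-stable, since they coincide with their copies. Suppose $Y$ has the second form in (ii). Put $P=p_X$ and $q_\infty=1_{\{\infty\}}(X)$. The family $Q_k=P\vee q_k=q_k+q_k^\perp\cdot P$ satisfies $Q_k(n\,\cdot)^{\vee n}\sim Q_k$. Also $Q_k\ge P$ and
$$\tau(Q_k(y)^{\vee n}-P(y)^{\vee n})\le n\tau(q_k-q_\infty)\to0.$$
Hence $P(n\,\cdot)^{\vee n}\sim P$, and $Y$ is max-stable.

For the converse, note that a projection $p$ with $\tau(p^{\vee2})=\tau(p)$ lies in $B$. Indeed, its two copies coincide, while $\|p_1-p_2\|_2^2=2\|p-E(p)\|_2^2$.

Let $Y^{\vee n}\sim v_n(Y)$, with $Y$ not affiliated with $B$. Then $v_2\ne\mathrm{id}$ and $v_{nj}=v_nv_j$. Comparison of quantiles shows that $v_{n+1}\ge v_n$ on the spectrum of $Y$. So the spectrum meets $\{x:v_2x>x\}$ and lies in its closure. This set is the range of a scale with $v_2\psi(y)=\psi(2y)$.

Since $v_n$ commutes with $v_2$, we have $v_n\psi(y)=\psi(\ell(n)y)$ for some $\ell(n)>0$. The function $\ell$ is completely multiplicative and nondecreasing, and $\ell(2)=2$. Hence $\ell(n)=n$. Thus $Y=\psi(X)$, where $P=p_X$ satisfies $P(n\,\cdot)^{\vee n}\sim P$.

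The projection $q_\infty=\bigwedge_yP(y)$ satisfies $\tau(q_\infty^{\vee2})\le\tau(P(y))$ for all $y$, so it lies in $B$. Therefore $q_k=\ker F_X(k)$ decreases to $q_\infty$. The family $q_k^\perp\cdot P$ defines a variable $X_k\ge0$ with $X_k^{\vee n}\sim nX_k$, and $F_{X_k}(k)=F_X(k)+q_k$ is injective.

For large $k$ we have $X_k\ne0$, since otherwise $P\equiv q_\infty$ and $Y$ would be affiliated with $B$. Stability then gives $p_{X_k}(k)\ne0$, so $X_k$ is nondegenerate. Apply Theorem 6.1 to $X_k$ with norming $x\mapsto nx$. By Lemma 5.1 the scale can be taken to be $\psi(y)=y$, and so $X_k\sim g_k\cdot X_{\varphi_k}$. $\square$

We turn to domains of attraction. By Corollary 2.3, $a$ is attracted to $g\cdot Y$ iff $g^{-1}\cdot a$ is attracted to $Y$, with the same norming. The next theorem therefore covers every nondegenerate max-stable law. Its conditions involve only one copy of $a$.

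THEOREM 6.3. *Let $Y=\psi(X_\varphi)$ and put $p_n(y)=p_a(u_n\psi(y))$. Then $a$ is attracted to $Y$ with norming $(u_n)$ iff both of the following hold:*

(i) *For each $\eta>0$ there are $g_n\to1$ in $B$ such that $g_n\cdot p_n\rightsquigarrow p_\varphi$ on $[\eta,\infty)$.*

(ii) *$\tau(\min(1,n\Lambda(p_a(u_nx))))\to\tau(p_Y(x))$ whenever $x$ is not an eigenvalue of $Y$.*

*If $Z_\varphi$ is a scalar, then* (i) *implies* (ii). *If $\dim B<\infty$, one may take $g_n=1$.*

PROOF. Assume that $a$ is attracted to $Y$. Then (ii) follows from (3.2). By (4.4), the scale $\psi$ may be used in Lemma 5.1. By Proposition 4.1, $F_{X_\varphi}(y_0)$ is invertible for large $y_0$. Apply Proposition 5.2 with $d=F_{X_\varphi}(y_0)^{-1/2}$, so that $g=1$. By (4.5), the limits it produces are the $\Phi(w(p_\varphi))$. This gives (i).

Conversely, assume (i) and (ii), and put $R_n=g_n\cdot p_n^{\vee n}$ on $[\eta,\infty)$. By (2.2), (3.2) and (ii),
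$$\limsup\tau(R_n(y))\le\tau(P_\varphi(y)).\tag{6.4}$$
Lemmas 4.3 and 2.2 give $R_n\Rightarrow P_\varphi$. By Corollary 2.3, $p_n^{\vee n}\Rightarrow P_\varphi$ on $[\eta,\infty)$, and hence on $(0,\infty)$. At a continuity point $x$ outside the range of $\psi$, the projection $p_Y(x)$ is $0$ or $1$, and (ii) gives convergence in $\|\cdot\|_2$. Thus $a$ is attracted to $Y$.

If $Z_\varphi$ is a scalar $z$, then (6.4) follows from (i) alone, because
$$\tau(R_n(y))\le\min\big(1,n\tau(g_n\cdot p_n(y))\big)\to\min(1,z/y).$$
In this case $\tau(P_\varphi(y))$ runs from $1$ to $0$, and monotonicity handles the points outside the range of $\psi$.

If $\dim B<\infty$, then $g_n\to1$ in norm. Hence $\|g_n\cdot p_n(y)-p_n(y)\|\to0$, and both projections have trace $O(1/n)$. Their difference is $o(1/n)$ in $L^1$, so $g_n$ may be omitted. $\square$

For $B=\mathbb C$, condition (i) says that $n\tau(p_a(u_n\psi(y)))\to\varphi(1)/y$, which is the classical domain of attraction condition. So Theorems 6.1–6.3 contain the classification and the identification of the domains of attraction in [3], Section 6.

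**7. A limit law that is not max-stable.** We finally show that the criterion (6.1) cannot be dispensed with.

THEOREM 7.1. *Let $q\in B$ be a projection with $\alpha=\tau(q)\in(0,1)$. There is a variable $a$ with $a^{\vee n}/n\Rightarrow X$, where*
$$F_X(y)=\begin{cases}0,&y\le1,\\[2pt] \dfrac{1-1/y}{1-\alpha}\,q^\perp,&1\le y\le1/\alpha,\\[6pt] 1-\dfrac{q}{\alpha y},&y\ge1/\alpha.\end{cases}$$
*The limit $X$ is nondegenerate and its scalar distribution is standard Pareto, but it is not max-stable. Consequently, all nondegenerate limit laws over $B$ are max-stable iff $B=\mathbb C$.*

PROOF. Let $x_1,x_2,\dots$ be standard Pareto variables such that $B,x_1,x_2,\dots$ are free over $\mathbb C$. They are then free copies over $B$. Put
$$e_i=p_{x_i},\qquad e=e_1,\qquad\delta(t)=1/\log(2+t).$$
Define free copies $a_i\ge1$ of a variable $a$ by
$$p_{a_i}(t)=\big(q+q^\perp\delta(x_i)\big)\cdot e_i(t),\qquad t\ge1.$$
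Let $P_n(y)=\bigvee_{i\le n}p_{a_i}(ny)$, $g_n=q+\delta(n)q^\perp$ and $Q_n=g_n^{-1}\cdot P_n$.

We first show that $Q_n\Rightarrow e$. For $ny\ge1$, the projection $Q_n(y)$ is the join of the ranges of
$$e_i(ny)+q^\perp\Big(\frac{\delta(x_i)}{\delta(n)}-1\Big)e_i(ny),\qquad i\le n.$$
Thus $\tau(Q_n(y))\le\min(1,1/y)$. With $S_n(y)=\sum_{i\le n}e_i(ny)$ we also get
$$\tau(Q_n(y)^\perp S_n(y))=\sum_{i\le n}\|Q_n(y)^\perp e_i(ny)\|_2^2\le\int_y^\infty\Big(\frac{\delta(nt)}{\delta(n)}-1\Big)^2\frac{dt}{t^2}\to0.$$
By the scalar free Poisson limit theorem, $S_n\Rightarrow S$, where $S(y)$ is a free Poisson process at time $1/y$, free from $B$. The supports of $S(y)$ decrease, are free from $B$ and have trace $\min(1,1/y)$. So they have the law of $e$, and Lemma 2.2 gives $Q_n\Rightarrow e$.

Now $P_n=g_n\cdot Q_n$ with $g_n\to q$. By (2.2), $P_n^\perp=h_n\cdot Q_n^\perp$ with $h_n=\delta(n)q+q^\perp\to q^\perp$. Free projections are in general position ([3], Lemma 2.1), so
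$$\tau(q\cdot e(y))=\tau(e(y))\ \ (y\ge1/\alpha),\qquad\tau(q^\perp\cdot e(y)^\perp)=\tau(e(y)^\perp)\ \ (y<1/\alpha).$$
Apply Lemma 2.2 to the family consisting of $g_nQ_n(y)g_n$ for $y\ge1/\alpha$ and $h_nQ_n(y)^\perp h_n$ for $y<1/\alpha$. We obtain $P_n\Rightarrow p_X$, where
$$p_X(y)=q\cdot e(y)\ \ (y\ge1/\alpha),\qquad p_X(y)=q+e(y)\wedge q^\perp\ \ (y<1/\alpha).$$

By freeness, $E$ maps the algebra generated by $q$ and $e(y)$ into $\mathbb Cq+\mathbb Cq^\perp$. The traces computed above therefore give the stated formula for $F_X$. Finally,
$$\int_0^\infty\tau(\ker F_X(y))\,dy=2-\alpha>1=\lim_{y\to\infty}y\,\tau(p_X(y)),$$
so $X$ is not max-stable by Theorem 6.1. For $B=\mathbb C$, the last assertion of that theorem applies to every nondegenerate limit. $\square$

REMARK 7.2. In this example $F_X(y)$ is invertible for $y>1/\alpha$. By Proposition 5.2 with $g=1$, the variable $a$ satisfies condition (i) of Theorem 6.3 for some $\varphi$, although $a^{\vee n}/n$ does not converge to $X_\varphi$. So condition (ii) cannot be omitted for any $B\ne\mathbb C$.
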